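\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\trim}{\operatorname{trim}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}

\title{Truthful Weighted Maximin Share for Chores:\\ Breaking the Logarithmic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $m$ indivisible chores among $n$ agents whose additive costs are private. The mechanism must be deterministic and truthful, must allocate every chore, and may not use payments. The best known approximation of the maximin share (MMS) in this model is $O(\log(m/n))$, due to Aziz, Li, and Wu (2019). We improve the dependence on $m$ exponentially: there is a deterministic truthful $O(\log\log m)$-MMS mechanism whenever $n$ is at least a sufficiently large constant times $\log m$. Up to that constant, this is the whole range in which any bound better than the trivial factor $n$ was known. The result is a special case of a theorem on the weighted maximin share (WMMS) with arbitrary weights. No mechanism that serves the agents one after another can achieve such a bound. In ours, groups of agents determine each other's menus, and a tournament argument shows that every profile of reports spoils only a small part of the allocation. The mechanism is not claimed to run in polynomial time.
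\end{abstract}

\section{Introduction}

Fair division asks how to distribute resources or duties among agents who value them differently. For indivisible items, a standard benchmark is the \emph{maximin share} (MMS)~\cite{Bud11}. In the case of chores, it is the cost that an agent can secure by splitting the chores into $n$ bundles and accepting the worst one. The \emph{weighted maximin share} (WMMS)~\cite{FGH19,ACL19} adapts this benchmark to agents with unequal obligations.

When the costs are known, both benchmarks can be met up to small constant factors. A $13/11$-MMS allocation always exists~\cite{HS23}, and Nguyen, Elbassioni, and Rothe~\cite{NER26} recently proved that a $4.125$-WMMS allocation always exists. In applications, however, the costs have to be reported by the people who will do the work. A department knows the contractual teaching load of each member, but not how burdensome she finds each course. If exaggeration pays, a guarantee about the reported costs says little about the true ones.

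This leads to the question of how well the shares can be approximated by a \emph{truthful} mechanism. We consider deterministic mechanisms, whose incentives do not rely on risk neutrality or on a trusted lottery. With equal weights, giving every chore to one agent is truthful and has factor $n$. Aziz, Li, and Wu~\cite{ALW19,ALW24} obtained $O(\log(m/n))$ by letting each agent in turn pick a prescribed number of chores. The logarithm has a simple cause. An agent's cost may be spread over exactly the chores that remain at her turn, so under factor $\alpha$ she can be given only an $O(\alpha/n)$ fraction of them. All $n$ agents together then shrink the instance by a factor of only $2^{O(\alpha)}$. To our knowledge, this bound has not been improved since 2019.

This paper shows that the logarithm is not a consequence of truthfulness. At a constant loss in fairness, the agents can reduce the number of chores per agent from $L$ to $L^{1-\Omega(1)}$, as long as $L$ is at least polylogarithmic in $m$. Repeating this step gives a doubly logarithmic factor.

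\section{Related work and Our Contribution}

\subsection{Related work}

\paragraph{Weighted MMS for chores.}
Aziz, Chan, and Li~\cite{ACL19} initiated the subject. An $O(\log n)$ factor~\cite{WLL24} was followed by constant factors~\cite{LWX26,SS25}. Nguyen et al.~\cite{NER26} placed the optimal factor between $e$ and $4.125$. For equal weights, the optimal factor tends to $1$ as $n$ grows~\cite{LLT26}. These results do not address incentives.

\paragraph{Deterministic truthful mechanisms.}
For goods, Amanatidis et al.~\cite{ABCM17} characterized the truthful two-agent mechanisms that allocate all items. Babaioff and Manaker Morag~\cite{BM25} treated any number of agents under neutrality and non-bossiness. The latter condition says that an agent cannot change other bundles without changing her own, and our construction does not impose it. For chores, Aziz, Li, and Wu~\cite{ALW19,ALW24} proved the $O(\log(m/n))$ bound and showed that it is optimal among consecutive picking rules. In~\cite{ALW19} they also proposed the case of asymmetric agents for further study.

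\paragraph{Randomized mechanisms.}
More is known under the weaker requirement of truthfulness in expectation, both for chores~\cite{ALW24,LTWZ26} and for goods~\cite{BFM26,MTW26}. Fixing the coins of such a mechanism need not preserve truthfulness.

\paragraph{Earlier ideas that we use.}
Assigning chores at random and letting each agent decline a few costly ones goes back to the randomized mechanism of~\cite{ALW24}. Replacing an agent's random coins by a function of the other reports, as in hat-guessing puzzles, was introduced for auctions by Aggarwal et al.~\cite{AFG11}; see also~\cite{BNW15}. We also use Erd\H{o}s's tournaments with Sch\"utte's property~\cite{Erd63} and the classical matchings between consecutive levels of the Boolean lattice. Both are proved below in the form we need.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Work & Weights & Factor\\
\midrule
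All chores to the heaviest agent & arbitrary & $n$\\
Aziz--Li--Wu~\cite{ALW19,ALW24} & equal & $O(\log(m/n))$\\
\textbf{This work} & equal, $n>C\lceil\log m\rceil$ & $O(\log\log m)$\\
\textbf{This work} & arbitrary & $O(\log\kappa)$\\
\bottomrule
\end{tabular}
\caption{Deterministic truthful mechanisms for chores. Here $C$ is an absolute constant, and $\kappa\le m$ is defined in Theorem~\ref{thm:main}.}
\end{table}

\subsection{Our contribution}

\begin{enumerate}
\item For equal weights and $n>C\lceil\log m\rceil$, we give a deterministic truthful $O(\log\log m)$-MMS mechanism. For $m=n^2$, the factor drops from $\Theta(\log n)$ to $O(\log\log n)$. For $m=2^{cn}$ with a small constant $c$, it drops from $\Theta(n)$ to $O(\log n)$.
\item For arbitrary weights, we obtain the factor $O(\log\kappa)$ for WMMS. Roughly, $\kappa$ is the number of agents needed to outweigh the $\log m$ heaviest agents by a constant factor. The guarantee is always $O(\log m)$.
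\end{enumerate}
A short argument in Section~\ref{sec:lower} shows that every sequential mechanism has factor $\Omega(\min\{n,\log(m/n)\})$. General truthful mechanisms are therefore exponentially stronger than sequential ones.

\section{Preliminaries}

There is a set $\mathcal N=[n]$ of agents and a set $\mathcal M=[m]$ of chores, with $m\ge4$. The agents have public weights $w_1\ge\dots\ge w_n>0$ and private, additive, nonnegative cost functions $v_i$. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $\mathcal M$. We write $W_k$ for the sum of the $\min\{k,n\}$ largest weights. Logarithms are to base $2$, except for $\ln$.

\begin{definition}[WMMS]
The weighted maximin share of agent $i$ is
\[
\mu_i=w_i\min_{(A_1,\dots,A_n)}\max_{j\in\mathcal N}\frac{v_i(A_j)}{w_j}.
\]
An allocation is \emph{$\alpha$-WMMS} if $v_i(A_i)\le\alpha\mu_i$ for all $i$. For equal weights we say \emph{$\alpha$-MMS}.
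\end{definition}

\begin{definition}[Truthful mechanism]
A \emph{partial mechanism} for a set $T$ of agents and a set $X$ of chores maps the reported cost functions of $T$ to pairwise disjoint bundles $A_i\subseteq X$, $i\in T$. The unallocated chores form its \emph{leftover}. It is \emph{truthful} if
\[
v_i(A_i(v_i,v_{-i}))\le v_i(A_i(v_i',v_{-i}))\qquad\text{for all }i,\ v_i,\ v_i',\ v_{-i}.
\]
A \emph{mechanism} is a partial mechanism for $\mathcal N$ and $\mathcal M$ whose leftover is always empty. It is $\alpha$-WMMS if its output is always $\alpha$-WMMS for the reported costs.
\end{definition}

We use three immediate facts. First, a partial mechanism is truthful if each agent receives a bundle of least reported cost from a \emph{menu} that does not depend on her report. Second, by additivity, running truthful partial mechanisms on fixed disjoint sets of chores is truthful. Third, so is running them in series, each on the leftover of the previous one, provided that they use fixed disjoint sets of agents.

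The only property of WMMS that the mechanism needs is the following.

\begin{lemma}[Cost of a small set]\label{lem:share}
If $|X|\le k$, then $v_i(X)\le \mu_iW_k/w_i$.
\end{lemma}
\begin{proof}
In a partition defining $\mu_i$, bundle $j$ costs at most $\mu_iw_j/w_i$. The set $X$ meets at most $k$ bundles.
\end{proof}

The \emph{ranking} of agent $i$ orders the chores under consideration by nonincreasing reported cost, with ties broken by index. A \emph{prefix} is a nonempty initial segment of it. For an integer $d\ge0$, let $\trim_i(D,d)$ be the set $D$ without its first $d$ chores in this ranking; it is empty if $|D|\le d$. It is a cheapest subset of $D$ among those that omit at most $d$ chores. In particular, its cost cannot increase when $D$ shrinks.

\begin{lemma}[Prefix witness]\label{lem:prefix}
If $v_i(B)<v_i(\trim_i(D,d))$, then some prefix $Q$ of agent $i$'s ranking satisfies $|D\cap Q|-|B\cap Q|\ge d+1$.
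\end{lemma}
\begin{proof}
The function $v_i$ is a nonnegative combination of indicators of prefixes. Hence some prefix has $|\trim_i(D,d)\cap Q|>|B\cap Q|$. This prefix meets the trimmed set, so it also contains the $d$ removed chores.
\end{proof}

\begin{lemma}[Tail bounds]\label{lem:tail}
Let $\xi$ be a sum of independent variables $\xi_h\in\{-1,0,1\}$, and let $x\ge0$.
\begin{enumerate}
\item[(a)] If $\Pr[\xi_h=-1]\ge2\Pr[\xi_h=1]$ for all $h$, then $\Pr[\xi\ge x]\le2^{-x}$.
\item[(b)] If all $\xi_h$ are nonnegative and $\mathbb E\xi\le y$, then $\Pr[\xi\ge2y+x]\le2^{-x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mathbb E2^{\xi_h}=1+\Pr[\xi_h=1]-\frac12\Pr[\xi_h=-1]$. Thus $\mathbb E2^\xi\le1$ in (a), and $\mathbb E2^\xi\le e^y\le4^y$ in (b). Apply Markov's inequality.
\end{proof}

\section{A doubly logarithmic upper bound}

Our main result is the following.

\begin{theorem}[Truthful upper bound]\label{thm:main}
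There is an absolute constant $C$ with the following property. Given the weights and $m$, let
\[
\kappa=\max\{k\in[m]:\ W_k\le C\,W_{\lceil\log m\rceil}\}.
\]
Then there is a deterministic truthful $O(\log\kappa)$-WMMS mechanism. The implied constant is absolute.
\end{theorem}

\begin{corollary}\label{cor:main}
Deterministic truthful mechanisms achieve the following factors:
\begin{enumerate}
\item[(a)] $O(\log\log m)$ for MMS, if $n>C\lceil\log m\rceil$;
\item[(b)] $O(\log\log m+\log\Delta)$ for WMMS, if $w_1/w_n\le\Delta$ and $n>C\Delta\lceil\log m\rceil$;
\item[(c)] $O(\log m)$ for WMMS, for all $n$ and all weights.
\end{enumerate}
\end{corollary}
\begin{proof}
In (b), $\min\{\kappa,n\}w_n\le W_\kappa\le C\Delta\lceil\log m\rceil w_n$, so $\kappa\le C\Delta\lceil\log m\rceil$. Part (a) is the case $\Delta=1$, and (c) follows from $\kappa\le m$.
\end{proof}

\paragraph{An overview of the mechanism.}
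Suppose that the weights are equal and that a random seed is available. Offer each agent a random \emph{default} bundle, from which she may drop a few chores. Alternatively, she may take one of $\Theta(n)$ disjoint random \emph{blocks}. The blocks ensure fairness for every seed, since the cheapest one carries only an $O(1/n)$ fraction of her total cost. They are a constant factor larger than the default. For a typical seed, almost everybody therefore prefers the default, and almost all chores are allocated.

Two difficulties remain. The first is that every fixed seed is bad for some profile. We split the chores into many parts. In each part, half of the agents receive nothing, and their reports select the seed for the other half. We arrange that, for any two parts, the seed of one is good for the agents who select the seed of the other. It follows that in almost every part the seed is good for most participants.

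The second difficulty is that a few agents still take blocks, and these blocks overlap the defaults of others. The conflicts must be resolved without letting anybody influence her own menu. We give one rule for the case of many chores per agent and another for the case of few. Each application uses fresh agents, and $O(\log\log m)$ applications suffice. Algorithm~\ref{alg:main} in Section~\ref{sec:assembly} puts the steps together.

\subsection{Teams and reductions}

\begin{definition}[Team and reduction]
A \emph{$g$-team} is a set $T$ of agents, partitioned into \emph{groups} $\Gamma_1,\dots,\Gamma_g$, with \emph{shares} $\sigma_i\ge1/m$ that sum to $1/g$ within every group. A \emph{reduction} on $X$ is a truthful partial mechanism for some or all of these agents that always satisfies
\begin{equation}\label{eq:reduction}
v_i(A_i)\le32\,\sigma_i\,v_i(X).
\end{equation}
\end{definition}

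We identify a group with its index, and write $\sigma(J)=\sum_{i\in J}\sigma_i$ and $\Gamma(F)=\bigcup_{j\in F}\Gamma_j$. Until Section~\ref{sec:assembly}, fix a team $T$, a set $X$ of chores, and real numbers $\nu,k$ with
\[
|T|\le\nu\le k\le m,\qquad |X|\le k.
\]
For a positive integer $\lambda$, put
\begin{equation}\label{eq:parameters}
K=\bigl\lceil2\sqrt{\nu k}\log m\bigr\rceil,\qquad E=8K,\qquad G=g2^\lambda,\qquad s=\lceil k/G\rceil.
\end{equation}
Note that $g\le\nu$ and $E\le24\sqrt{\nu k}\log m$. We will prove two propositions.

\begin{proposition}[Many chores]\label{prop:many}
If $g=64\lambda$ and $G\le k$, there is a reduction on $X$ that always leaves at most $12\cdot2^{-\lambda}k+G\nu E$ chores.
\end{proposition}

\begin{proposition}[Few chores]\label{prop:few}
If $g=4^\lambda$, $\lambda\ge8$, and $k\ge2^{7\lambda}E$, there is a reduction on $X$ that always leaves at most $450\cdot2^{-\lambda}k$ chores.
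\end{proposition}

\subsection{Letting the agents choose each other's seeds}

\begin{lemma}[Mutual avoidance]\label{lem:mutual}
Let $(\cB_\theta)_{\theta\in\Theta}$ be events in a finite probability space $\Omega$. Suppose that $|\Theta|\le2^{K^2}$ and $\Pr[\cB_\theta]\le2^{-5K}$ for every $\theta$. Then there is a map $\varphi:\Theta\to\Omega$ such that
\[
\varphi(\theta)\notin\cB_{\theta'}\quad\text{or}\quad\varphi(\theta')\notin\cB_\theta
\qquad\text{for all }\theta,\theta'\in\Theta.
\]
\end{lemma}
\begin{proof}
Let $q=8^K$ and draw $\omega_1,\dots,\omega_q$ independently from $\Omega$. The probability that some $\cB_\theta$ contains $K$ of the samples is at most $2^{K^2}q^K2^{-5K^2}<1$. Fix samples for which every set $I_\theta=\{x\in[q]:\omega_x\in\cB_\theta\}$ has fewer than $K$ elements.

There is a tournament on $[q]$ in which, for every $K$ vertices, some other vertex beats them all~\cite{Erd63}. Indeed, a uniformly random tournament fails with probability at most
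\[
q^K(1-2^{-K})^{q-K}\le\exp\bigl(3K^2\ln2-4^K+\tfrac12\bigr)<1.
\]
Choose a vertex $x(\theta)$ that beats every vertex of $I_\theta$, and set $\varphi(\theta)=\omega_{x(\theta)}$. If both alternatives in the lemma failed, then $x(\theta)$ and $x(\theta')$ would beat each other.
\end{proof}

\begin{definition}[Seeded rule]\label{def:seeded}
Let $Y$ be a set of at most $s$ chores and $P$ a set of $g/2$ groups. A \emph{seeded rule} for $(Y,P)$ consists of the following:
\begin{itemize}
\item a finite probability space of \emph{seeds};
\item for every seed, a reduction on $Y$ for the agents of $\Gamma(P)$;
\item for every $j\in P$, a set of seeds called \emph{bad for $j$}. This set depends only on the rankings of $Y$ by the members of $\Gamma_j$, and always has probability at most $m^{4\nu}2^{-E}$.
\end{itemize}
The rule has \emph{loss} $z$ if it leaves at most $z$ chores whenever the seed is bad for fewer than $\lambda$ groups.
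\end{definition}

Truthfulness and \eqref{eq:reduction} are required for every seed, including the bad ones.

\begin{lemma}[Removing the seed]\label{lem:seed}
Suppose that $g$ is even, $\lambda\le g/2$, and $G\le k$. If every pair $(Y,P)$ has a seeded rule of loss $z$, then there is a reduction on $X$ that always leaves at most $12\cdot2^{-\lambda}k+Gz$ chores.
\end{lemma}
\begin{proof}
\emph{The parts.} There are sets $U_1,\dots,U_G\subseteq[g]$ of size $g/2$ such that
\begin{equation}\label{eq:family}
\text{every set of $\lambda$ groups is disjoint from $U_t$ for at most $3g$ indices $t$.}
\end{equation}
To see this, choose the sets independently and uniformly. A fixed $\lambda$-set is disjoint from at most $G2^{-\lambda}=g$ of them in expectation. By Lemma~\ref{lem:tail}(b), it violates \eqref{eq:family} with probability at most $2^{-g}$. There are fewer than $2^g$ such $\lambda$-sets.

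Partition $X$ into $Y_1,\dots,Y_G$, each of size at most $s$. For every $t$, fix a seeded rule of loss $z$ for $(Y_t,[g]\setminus U_t)$, with seed space $\Omega_t$. Let $\Omega=\prod_t\Omega_t$.

\emph{The seeds.} An element $\theta\in\Theta$ consists of a set $U\subseteq[g]$ and a ranking of $X$ for every agent of $\Gamma(U)$. Thus $|\Theta|\le2^\nu m^{\nu k}\le2^{K^2}$. Let $\cB_\theta\subseteq\Omega$ be the event that, for some $t$ and some $j\in U\setminus U_t$, the $t$th coordinate is bad for $j$ under these rankings. Since $\nu\le\sqrt{\nu k}$,
\[
\Pr[\cB_\theta]\le gG\,m^{4\nu}2^{-E}\le m^{6\nu}2^{-8K}\le2^{-5K}.
\]
Fix a map $\varphi$ as in Lemma~\ref{lem:mutual}.

Given the reports, let $\theta_t$ consist of $U_t$ and the reported rankings of $\Gamma(U_t)$. Run the rule on $Y_t$ with the $t$th coordinate of $\varphi(\theta_t)$ as its seed. The agents of $\Gamma(U_t)$ receive nothing from $Y_t$, and the other agents have no influence on this seed. Each part is therefore allocated truthfully. Summing \eqref{eq:reduction} over the parts shows that we have a reduction on $X$.

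\emph{The leftover.} Say that part $t$ \emph{fails} if its seed is bad for at least $\lambda$ groups outside $U_t$. In this case let $\Lambda_t$ be a set of $\lambda$ such groups. If $\Lambda_t$ meets $U_{t'}$, then $\varphi(\theta_t)\in\cB_{\theta_{t'}}$. Hence every ordered pair $(t,t')$ of failing parts satisfies
\[
\Lambda_t\cap U_{t'}=\emptyset\quad\text{or}\quad\Lambda_{t'}\cap U_t=\emptyset.
\]
If $f$ parts fail, then by \eqref{eq:family} each alternative holds for at most $3gf$ pairs. So $f^2\le6gf$, that is, $f\le6g$. Since $s\le2k/G$, the failing parts contain at most $12\cdot2^{-\lambda}k$ chores. Every other part leaves at most $z$.
\end{proof}

\subsection{Blocks}

Both seeded rules build their blocks in the same way. In both, $\sigma_i\le1/g\le1/64$. Let $R_i=\lfloor1/(16\sigma_i)\rfloor$, so that
\[
16\sigma_i\le1/R_i\le32\sigma_i\qquad\text{and}\qquad R_i+1\le m.
\]
The seed includes independent uniform \emph{colors} $\chi_i(h)\in[R_i]$, for all $i\in\Gamma(P)$ and $h\in Y$. Given a \emph{pool} $Z\subseteq Y$, a set $J$ of agents, and colors $r=(r_i)_{i\in J}$, define
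\[
B_i(Z,J,r)=\{h\in Z:\ \chi_i(h)=r_i,\ \ \chi_{i'}(h)\ne r_{i'}\text{ for all }i'\in J\text{ with }i'<i\}.
\]
These sets are disjoint for different $i\in J$. Once the earlier agents and their colors are fixed, the $R_i$ values of $r_i$ give disjoint sets, called \emph{the blocks of $i$}. Her cheapest block, with ties broken by color, costs at most $32\sigma_iv_i(Y)$. So any menu containing her blocks guarantees \eqref{eq:reduction}.

If $J$ and $r$ are fixed, $\sigma(J)\le1/64$, and $Z$ is independent of the colors, then
\begin{equation}\label{eq:block}
\Pr[h\in B_i(Z,J,r)]\ge\Pr[h\in Z]\cdot16\sigma_i\bigl(1-32\sigma(J)\bigr)\ge8\sigma_i\Pr[h\in Z].
\end{equation}

\subsection{Many chores: proof of Proposition~\ref{prop:many}}

Here $g=64\lambda$ and $|P|=32\lambda$. By Lemma~\ref{lem:seed}, it suffices to give a seeded rule of loss $\nu E$.

The groups for which the seed is bad will choose first, and the other groups will divide the rest. Whether the seed is bad for a group depends on that group's own reports. For truthfulness, its members must be offered the same defaults in either case. The following map keeps these defaults disjoint.

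\subsubsection{The seed}

For $f<\lambda$, the inclusion graph between the $f$-subsets and the $(f+1)$-subsets of $P$ is biregular, with degrees $|P|-f\ge f+1$. By Hall's theorem, it has a matching covering the $f$-subsets. Hence there is a map $o$, defined on the sets $F\subseteq P$ with $|F|<\lambda$, such that
\begin{equation}\label{eq:successor}
o(F)\in P\setminus F,\qquad\text{and}\qquad F\mapsto F\cup\{o(F)\}\ \text{ is injective}.
\end{equation}
Besides the colors, the seed contains the following independent data for every chore $h$:
\begin{itemize}
\item a uniform permutation $\pi_h$ of $P$;
\item for each $j\in P$, an agent $u_j(h)\in\Gamma_j$, equal to $i$ with probability $g\sigma_i$.
\end{itemize}
Put $o_h(F)=\pi_h^{-1}(o(\pi_h(F)))$. The map $o_h$ also satisfies \eqref{eq:successor}, and $o_h(F)$ is uniform on $P\setminus F$.

For $F\subseteq P$ with $|F|\le\lambda$, $j\in F$, and $i\in\Gamma_j$, define
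\[
H_i^F=\{h\in Y:\ o_h(F\setminus\{j\})=j,\ u_j(h)=i\},\qquad
Z^F=Y\setminus\bigcup_{i'\in\Gamma(F)}H_{i'}^F.
\]
For fixed $F$, the sets $H_i^F$ are pairwise disjoint. Within a group this is clear. Across groups it follows from injectivity in \eqref{eq:successor}: for each $h$, at most one $j\in F$ has $o_h(F\setminus\{j\})=j$. Moreover,
\[
\Pr[h\in H_i^F]=\frac{g\sigma_i}{|P|-|F|+1}\le3\sigma_i.
\]
Since $\sigma(\Gamma(F))\le\lambda/g=1/64$, this gives $\Pr[h\in Z^F]\ge3/4$.

Call the seed \emph{bad for $j$} if there are a set $F\ni j$ with $|F|\le\lambda$, colors $r$ for $\Gamma(F)$, an agent $i\in\Gamma_j$, and a prefix $Q$ of her ranking such that
\begin{equation}\label{eq:bad-many}
|H_i^F\cap Q|-|B_i(Z^F,\Gamma(F),r)\cap Q|\ge E.
\end{equation}
This depends on no report outside $\Gamma_j$. For fixed $F,r,i,Q$, the chores of $Q$ contribute independently to the left side. Each contributes $+1$ with probability at most $3\sigma_i$ and, by \eqref{eq:block}, $-1$ with probability at least $6\sigma_i$. By Lemma~\ref{lem:tail}(a), inequality \eqref{eq:bad-many} has probability at most $2^{-E}$. There are at most $2^\nu m^\nu\nu m\le m^{4\nu}$ choices of $F,r,i,Q$, as Definition~\ref{def:seeded} requires.

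\subsubsection{Provisional bundles}

Fix a seed and the reports. By induction on $|F|\le\lambda$, we define a bundle $A_i^F$ for every $i\in\Gamma(F)$. Write $A^F$ for the union of these bundles, with $A^\emptyset=\emptyset$. For $j\in F$, the \emph{default} of agent $i\in\Gamma_j$ is
\[
D_i^F=H_i^F\setminus A^{F\setminus\{j\}}.
\]
In increasing order, every agent $i\in\Gamma(F)$ selects the color $r_i$ of her cheapest block $B_i(Z^F,\Gamma(F),r)$. She does so whether or not she ends up taking that block. If the block is strictly cheaper than $\trim_i(D_i^F,E)$, then $A_i^F$ is the block. Otherwise $A_i^F=\trim_i(D_i^F,E)$.

\begin{lemma}\label{lem:provisional}
Let $|F|\le\lambda$, $j\in F$, and $i\in\Gamma_j$.
\begin{enumerate}
\item[(a)] The bundles $(A_{i'}^F)_{i'\in\Gamma(F)}$ are pairwise disjoint and depend only on the reports of $\Gamma(F)$.
\item[(b)] $A_i^F$ is a cheapest member of a menu that contains the blocks of $i$ and does not depend on her report.
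\item[(c)] If the seed is not bad for $j$, then $A_i^F=\trim_i(D_i^F,E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The defaults lie in the disjoint sets $H_{i'}^F$, and the selected blocks are disjoint subsets of $Z^F$. The statement about reports follows by induction.

(b) The menu consists of her blocks and the subsets of $D_i^F$ that omit at most $E$ chores. By (a), $D_i^F$ depends only on the reports of $\Gamma(F\setminus\{j\})$. The selection of colors does not involve the defaults, so her blocks depend only on the reports of earlier agents.

(c) Otherwise Lemma~\ref{lem:prefix} and $D_i^F\subseteq H_i^F$ would give \eqref{eq:bad-many}.
\end{proof}

\subsubsection{The allocation}

Let $\Phi\subseteq P$ be the set of groups for which the seed is bad. Agent $i\in\Gamma_j$ receives
\[
A_i=\begin{cases}A_i^{\Phi\cup\{j\}},&\text{if }|\Phi\cup\{j\}|\le\lambda,\\ \emptyset,&\text{otherwise.}\end{cases}
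\]
The set $\Phi\cup\{j\}$ does not depend on her report. Truthfulness and \eqref{eq:reduction} therefore follow from Lemma~\ref{lem:provisional}(b).

It remains to check disjointness and the loss. If $|\Phi|>\lambda$, all bundles are empty. If $|\Phi|=\lambda$, only the agents of $\Gamma(\Phi)$ are served, and they receive the disjoint bundles $A_i^\Phi$.

Suppose that $|\Phi|<\lambda$. The agents of $\Gamma(\Phi)$ again receive the bundles $A_i^\Phi$. Every chore $h$ determines exactly one group $j=o_h(\Phi)\notin\Phi$ and one agent $u_j(h)$. Thus the sets $H_i^{\Phi\cup\{j\}}$, for $j\in P\setminus\Phi$ and $i\in\Gamma_j$, partition $Y$. The corresponding defaults partition $Y\setminus A^\Phi$. By Lemma~\ref{lem:provisional}(c), each of these agents receives her default without at most $E$ chores. So all bundles are disjoint, and at most $\nu E$ chores are left. This proves Proposition~\ref{prop:many}.\qed

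\subsection{Few chores: proof of Proposition~\ref{prop:few}}

The previous rule lets every agent drop $E$ chores, which is too many when $k$ is close to $\nu$. The next rule uses a smaller allowance and bounds the total share of the agents for whom it is insufficient.

Here $g=4^\lambda$ and $G=8^\lambda\le k$. Put $\delta=2^{-\lambda}$. The hypotheses give $s\ge2^{4\lambda}E$, and hence
\begin{equation}\label{eq:few}
gE\le\delta^2s,\qquad\lambda/g\le\delta,\qquad3\delta\le1/64.
\end{equation}
We give a seeded rule of loss $219\delta s$. Since $Gs\le2k$, Lemma~\ref{lem:seed} then bounds the leftover by $(12+438)\delta k$, as claimed.

\subsubsection{The rule}

Split $P$ into two \emph{sides} of $g/4$ groups each. Besides the colors, the seed gives every chore an independent \emph{owner} in $\Gamma(P)$, equal to $i$ with probability $2\sigma_i$. Let $D_i$ be the set of chores owned by $i$, and let $d_i=\lfloor\delta\sigma_is\rfloor$. The pool $Z$ of a side is the set of chores owned by the \emph{other} side. Thus $\Pr[h\in Z]=1/2$.

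\begin{enumerate}
\item \emph{Claims.} Process each side separately, in increasing order of agents. The blocks of agent $i$ are her color classes in the pool, with all blocks claimed earlier on her side removed. She \emph{claims} her cheapest block if it is strictly cheaper than $\trim_i(D_i,d_i)$.
\item \emph{Choices.} Let $D_i'$ be $D_i$ without the blocks claimed by the other side. Agent $i$ receives her cheapest block from Step~1 if it is strictly cheaper than $\trim_i(D_i',d_i)$. Otherwise she receives $\trim_i(D_i',d_i)$.
\end{enumerate}
If $J$ is an initial segment of the claimants of one side and $r$ lists their colors, then the block claimed by $i\in J$ is exactly $B_i(Z,J,r)$.

Since $D_i'\subseteq D_i$, an agent who receives a block has claimed it. The claimed blocks and the sets $D_i'$ are pairwise disjoint, so the bundles are disjoint.

The menu of agent $i$ consists of her blocks and the subsets of $D_i'$ that omit at most $d_i$ chores. Her blocks depend only on the reports of earlier agents on her side. The set $D_i'$ depends only on the reports of the other side, because Step~1 uses the original defaults. The rule is therefore truthful and satisfies \eqref{eq:reduction}.

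\subsubsection{Bad seeds}

Call the seed \emph{bad for $j$} if there are a set $J$ of agents on the side of $j$, with $\sigma(J)\le3\delta$, and colors $r$ for $J$, such that the sets $B_i=B_i(Z,J,r)$ satisfy one of the following:
\begin{align}
&\sum_{i\in J\cap\Gamma_j}\bigl(|D_i\cap Q_i|-|B_i\cap Q_i|\bigr)\ge E
\quad\text{for some prefixes $Q_i$ of these agents' rankings},\label{eq:bad-one}\\
&\sum_{i\in J}\bigl(|D_i|+|B_i|\bigr)\ge108\delta s+E.\label{eq:bad-two}
\end{align}
Again, this depends on no report outside $\Gamma_j$.

Fix $J$, $r$, and the prefixes. The sets $D_i$ and $B_i$, $i\in J$, are all pairwise disjoint. In each sum, the chores therefore make independent contributions in $\{-1,0,1\}$.

For \eqref{eq:bad-one}, let $\tau_h$ be the total share of the agents $i\in J\cap\Gamma_j$ with $h\in Q_i$. Chore $h$ contributes $+1$ with probability $2\tau_h$ and, by \eqref{eq:block}, $-1$ with probability at least $4\tau_h$. For \eqref{eq:bad-two}, we have $\Pr[h\in B_i]\le1/(2R_i)\le16\sigma_i$, so the sum has mean at most $18\sigma(J)s\le54\delta s$. By Lemma~\ref{lem:tail}, each inequality has probability at most $2^{-E}$. There are at most $m^\nu$ pairs $(J,r)$ and at most $m^\nu$ choices of prefixes. The seed is thus bad for $j$ with probability at most $2m^{2\nu}2^{-E}\le m^{4\nu}2^{-E}$.

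\subsubsection{The loss}

Suppose that the seed is bad for fewer than $\lambda$ groups. We first show that the claimants of each side have total share at most $2\delta$. Otherwise, let $J$ be the shortest initial segment of them with $\sigma(J)>2\delta$. Then $\sigma(J)\le2\delta+1/g\le3\delta$. By Lemma~\ref{lem:prefix}, each $i\in J$ has a prefix $Q_i$ with
\[
|D_i\cap Q_i|-|B_i\cap Q_i|\ge d_i+1>\delta\sigma_is.
\]
If the seed is not bad for a group $j$ of this side, then \eqref{eq:bad-one} fails, so $\sigma(J\cap\Gamma_j)<E/(\delta s)$. The remaining groups of this side have total share less than $\lambda/g$. By \eqref{eq:few},
\[
\sigma(J)\le\frac\lambda g+\frac{gE}{\delta s}\le2\delta,
\]
a contradiction.

Each side has $g/4\ge\lambda$ groups, so it has one for which the seed is not bad. Hence \eqref{eq:bad-two} fails for the set of all claimants of that side. An unallocated chore lies in a claimed block, lies in the default of a claimant, or was trimmed by its owner. The leftover therefore has size at most
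\[
2(108\delta s+E)+\sum_id_i\le219\delta s.
\]
This proves Proposition~\ref{prop:few}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:assembly}

Let $C_0$ be a sufficiently large absolute integer. Set $\ell=C_0\lceil\log m\rceil$ and $C=3^7C_0$. Since $\kappa\ge\lceil\log m\rceil\ge2$, both $\log\log m$ and $\log\ell$ are $O(\log\kappa)$.

\subsubsection{Choosing the parameters}

\begin{lemma}[One step]\label{lem:step}
Let $\ell\le\nu\le k\le m$. In each case below there is a positive integer $g$, depending only on $\nu$ and $k$, such that every $g$-team of at most $\nu$ agents has the stated reduction on every set of at most $k$ chores.
\begin{enumerate}
\item[(a)] If $k\ge\nu^{16}$, then $g\le8\log k$ and at most $k^{0.9}$ chores are left.
\item[(b)] If $k=L\nu$ with $L\ge\ell^3$, then $g\le L^{1/32}$ and at most $L^{0.99}\nu$ chores are left.
\end{enumerate}
\end{lemma}
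\begin{proof}
We have $E\le\ell\sqrt{\nu k}$. For (a), take $\lambda=\lfloor(\log k)/8\rfloor$ and $g=64\lambda$. Then $G\le\nu k^{1/8}\le k$ and $G\nu E\le\nu^{7/2}k^{5/8}\le k^{7/8}$. Proposition~\ref{prop:many} leaves at most $25k^{7/8}$ chores. This is at most $k^{0.9}$, since $k\ge C_0$ is large.

For (b), take $\lambda=\lfloor(\log L)/64\rfloor\ge8$ and $g=4^\lambda$. Then $2^{7\lambda}E\le\ell\nu L^{5/8}\le L\nu$. Proposition~\ref{prop:few} leaves at most $900L^{63/64}\nu$ chores. This is at most $L^{0.99}\nu$, since $L\ge C_0$ is large.
\end{proof}

\subsubsection{Weight classes}

If $n>m$, give nothing to the agents after the $m$ heaviest. This does not change $W_k$ for $k\le m$, and we use the shares $\mu_i$ only through Lemma~\ref{lem:share}. We may therefore assume $n\le m$.

Let $N_0=1$. As long as possible, let $N_{a+1}\le n$ be the least index with $W_{N_{a+1}}\ge2W_{N_a}$. Let $N_{\bar a}$ be the last index so defined, and put $N_a=m$ for $a>\bar a$. Write $V_a=W_{N_a}$. Since no weight exceeds $V_0$,
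\begin{equation}\label{eq:growth}
V_a\le V_{a+1}\le3V_a\qquad(a\ge0).
\end{equation}
For $a<\bar a$, the \emph{class} $\cC_a=\{N_a+1,\dots,N_{a+1}\}$ has total weight at least $V_a$. If $a+1<\bar a$, then
\begin{equation}\label{eq:weights}
\frac{V_a}{N_{a+2}}\le w_i\le\frac{V_a}{N_a}\qquad(i\in\cC_a).
\end{equation}
The upper bound is the average weight of the first $N_a$ agents. The lower bound is at most the average weight in $\cC_{a+1}$.

\begin{lemma}[Forming teams]\label{lem:teams}
Let $a+1<\bar a$, and let $g_1,\dots,g_S$ be positive integers with sum at most $N_a/2$. Then $\cC_a$ contains disjoint teams, the $t$th with $g_t$ groups, in which $\sigma_i\le2Sw_i/V_a$ for every member $i$.
\end{lemma}
\begin{proof}
Form the groups one at a time. Add unused agents to a group of team $t$ until its weight reaches $V_a/(2Sg_t)$. By \eqref{eq:weights}, a group exceeds its target by less than $V_a/N_a$. The total weight used is thus always less than $V_a/2+V_a/2$, so the class is never exhausted.

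For an agent $i$ in a group $\Gamma$ of team $t$, put $\sigma_i=w_i/(g_tw(\Gamma))$, where $w(\Gamma)$ is the weight of the group. We have $V_a/(2S)\le g_tw(\Gamma)\le V_a$. This gives the upper bound, and also $\sigma_i\ge w_i/V_a\ge1/m$.
\end{proof}

The last ingredient is a weighted form of consecutive picking~\cite{ALW19}.

\begin{lemma}[Picking]\label{lem:picking}
Let $a+1<\bar a$ and $\beta\ge1$. There is a truthful partial mechanism for $\cC_a$ on any set $X$ that satisfies $v_i(A_i)\le(\beta w_i/V_a)v_i(X)$ and leaves at most $\max\{N_{a+2},e^{-\beta/2}|X|\}$ chores.
\end{lemma}
\begin{proof}
Approach the agents in order. If $x$ chores remain, agent $i$ takes the $\min\{x,\lfloor\beta w_ix/V_a\rfloor\}$ cheapest of them. This is truthful and satisfies the cost bound. While $x>N_{a+2}$, the argument of the floor is at least $1$ by \eqref{eq:weights}, so the floor loses at most a factor of $2$. At most $x\exp(-\beta w_i/(2V_a))$ chores then remain after her turn. The weights in the class sum to at least $V_a$.
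\end{proof}

\subsubsection{The complete mechanism}

\begin{algorithm}[ht]
\caption{A deterministic truthful $O(\log\kappa)$-WMMS mechanism}\label{alg:main}
\begin{algorithmic}[1]
\For{each multiple $a$ of $3$ with $0\le a\le\bar a-4$, in decreasing order}
\If{$N_a\ge\ell$}
\State Apply Lemma~\ref{lem:step}(a) repeatedly, using disjoint teams from $\cC_a$.
\State Apply Lemma~\ref{lem:step}(b) repeatedly, using disjoint teams from $\cC_{a+1}$.
\State Let $\cC_{a+2}$ pick, with $\beta=6\ln\ell$.
\Else
\State Let $\cC_{a+2}$ pick, with $\beta=2\ln\kappa$.
\EndIf
\EndFor
\State Give all remaining chores to agent $1$.
\end{algorithmic}
\end{algorithm}

We now specify the repetitions in Algorithm~\ref{alg:main} and prove the following claim.
\begin{quote}
If iteration $a$ starts with at most $N_{a+7}$ chores, then it ends with at most $N_{a+4}$, and every agent $i$ used in it incurs cost $O(\log\kappa)\mu_i$.
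\end{quote}
By Lemma~\ref{lem:share} and \eqref{eq:growth}, every set $X$ of chores present during the iteration satisfies
\begin{equation}\label{eq:phase}
v_i(X)\le3^7V_a\,\mu_i/w_i.
\end{equation}
Lemmas~\ref{lem:teams} and~\ref{lem:picking} apply to all three classes, because $a+3<\bar a$.

\paragraph{The case $N_a<\ell$.}
Here $V_{a+7}\le3^7W_\ell\le C\,W_{\lceil\log m\rceil}$, so $N_{a+7}\le\kappa$. Picking with $\beta=2\ln\kappa$ leaves at most $N_{a+4}$ chores. By \eqref{eq:phase}, each picker pays $O(\log\kappa)\mu_i$.

\paragraph{The case $N_a\ge\ell$.}
First take $\nu=N_{a+1}$, $k_0=N_{a+7}$, and $k_{t+1}=k_t^{0.9}$. Apply Lemma~\ref{lem:step}(a) with $k=k_t$ for as long as $k_t\ge\nu^{16}$. There are $S=O(\log\log m)$ steps. Together they need at most
\[
\sum_t8\log k_t\le80\log m\le N_a/2
\]
groups, so Lemma~\ref{lem:teams} supplies the teams from $\cC_a$. Each has at most $\nu$ agents. Afterwards at most $k'=\min\{m,N_{a+1}^{16}\}$ chores remain.

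Next take $\nu=N_{a+2}$, $L_0=k'/\nu$, and $L_{t+1}=L_t^{0.99}$. Apply Lemma~\ref{lem:step}(b) with $L=L_t$ for as long as $L_t\ge\ell^3$. There are $S'=O(\log\log N_{a+1})=O(\log\log m)$ steps. Each needs at most $\sqrt{N_{a+1}}$ groups. Since $N_{a+1}\ge C_0$ is large, $S'\sqrt{N_{a+1}}\le N_{a+1}/2$. So Lemma~\ref{lem:teams} supplies the teams from $\cC_{a+1}$, again with at most $\nu$ agents each. Afterwards at most $\ell^3N_{a+2}$ chores remain.

By \eqref{eq:reduction}, \eqref{eq:phase}, and Lemma~\ref{lem:teams}, each team member pays at most
\[
64\cdot3^7\max\{S,S'\}\,\mu_i=O(\log\log m)\,\mu_i.
\]
Finally, picking with $\beta=6\ln\ell$ leaves at most $N_{a+4}$ chores and costs each picker $O(\log\ell)\mu_i$. This proves the claim.

\medskip
In the first iteration $a+7>\bar a$, so $N_{a+7}=m$. Each iteration establishes the hypothesis of the next. Agent $1$ therefore receives at most $N_4$ chores. This also holds when there are no iterations, since then $N_4=m$. By Lemma~\ref{lem:share} and \eqref{eq:growth}, her cost is at most $81\mu_1$.

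The classes, the teams, and their order depend only on the weights and $m$. Every agent takes part in at most one reduction or picking step, and agent $1$ belongs to no class. Algorithm~\ref{alg:main} thus runs truthful partial mechanisms in series on disjoint sets of agents, and it is truthful. It allocates every chore. This proves Theorem~\ref{thm:main}.\qed

\section{A logarithmic lower bound for sequential mechanisms}\label{sec:lower}

Call a mechanism \emph{sequential} if it reads the reports one at a time and fixes each agent's bundle before reading the next report. The order and the bundles may depend arbitrarily on the reports already read. The lower bound of Aziz, Li, and Wu~\cite{ALW24} for consecutive picking extends readily to this class.

\begin{proposition}\label{prop:lower}
For equal weights, every sequential $\alpha$-MMS mechanism has $\alpha\ge\frac14\min\{n,\log(m/n)\}$.
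\end{proposition}
\begin{proof}
Suppose that $\alpha<n/4$ and $m>16^\alpha n$. Let each agent have cost $1$ for the chores that remain when she is approached, and cost $0$ for all others. If $x\ge n$ chores remain, her maximin share is $\lceil x/n\rceil\le2x/n$. At least $x(1-2\alpha/n)$ chores then remain after her turn. Since $1-y\ge4^{-y}$ for $y\in[0,1/2]$,
\[
m(1-2\alpha/n)^n\ge16^{-\alpha}m>n.
\]
By induction, more than $n$ chores remain after the last agent, a contradiction.
\end{proof}

For $m\ge n^2$ and $n>C\lceil\log m\rceil$, sequential mechanisms thus have factor $\Omega(\log m)$, while Corollary~\ref{cor:main} gives $O(\log\log m)$.

\section{Conclusion}

We showed that deterministic truthful mechanisms can approximate the maximin share for chores within $O(\log\log m)$, once the number of agents exceeds a constant times $\log m$. We also obtained a guarantee for the weighted maximin share under every weight vector.

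Three questions remain open. First, we have no matching lower bound for general truthful mechanisms, and we do not know whether a constant factor is possible. Second, for equal weights and $n$ much smaller than $\log m$, our result does not improve on the factor $n$. Third, the seed maps of Lemma~\ref{lem:mutual} come from a probabilistic argument. They can be found by exhaustive search, so the mechanism is computable, but the search is far from polynomial and our constants are large. It would be interesting to achieve the same guarantee in polynomial time.

\end{document}
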